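\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{facts}{Standard facts}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title{Picard groups of the moduli spaces of vector bundles\\ on a nodal curve: a short proof}
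\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bhosle's theorem on the Picard groups and local
factoriality of the moduli spaces $U'_L$ and $U'$ of semistable vector
bundles on an irreducible nodal curve. It works in every rank $n\ge2$ and
every arithmetic genus at least $2$. We show that the Picard group of the
moduli stack with fixed determinant can be generated by two elements, and
then restrict line bundles to a single projective line. The normalisation
of the curve, the boundary of the moduli space and the Harder--Narasimhan
strata play no role.
\end{abstract}

\section{Introduction}

Drezet and Narasimhan \cite{DN} proved that the moduli space of semistable
vector bundles with fixed determinant on a smooth curve of genus at least
$2$ is locally factorial, with infinite cyclic Picard group. Bhosle carried
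this over to the corresponding space $U'_L$ on an irreducible nodal curve
$Y$, first for geometric genus at least $2$ \cite{B99} and then, in rank
$2$, without this restriction (\cite{B04}, Theorem~1). Theorem~3A of
\cite{B04} treats the space $U'$ in which the determinant varies. For
$U'_L$, Arusha, Bhosle and Singh (\cite{ABS}, \S2.4) later replaced the
geometric genus by the arithmetic genus in all ranks.

The nodal case presents two difficulties. The space $U'_L$ need not be
complete, so an ample line bundle on it might have finite order. Also, a
subsheaf which destabilises a vector bundle need not be locally free. The
papers above meet these difficulties with codimension estimates for the
boundary of $U'_L$ and for the non-semistable and non-stable loci, using
parabolic bundles on the normalisation or an analysis of torsion-free
sheaves. In this paper we prove the following without such estimates.

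\begin{theorem}\label{main}
Let $Y$ be an irreducible reduced projective curve of arithmetic genus
$g_Y\ge2$ with at most ordinary nodes. Let the rank $n$ be at least $2$ and
the degree $d$ be arbitrary. Let $J$ be the generalised Jacobian of degree
$d$. Then
\begin{enumerate}
\item[\rm(1)] $\Pic U'_L\approx\Z$,
\item[\rm(2)] $\Pic U'\approx\Pic J\oplus\Z$,
\item[\rm(3)] $U'_L$ and $U'$ are locally factorial.
\end{enumerate}
In {\rm(1)} and {\rm(2)}, $\Z$ is generated by the descent $\Theta$ of the
line bundle \eqref{theta} below.
\end{theorem}

One dimension count, involving only vector bundles, then gives the Picard
groups of the stable loci.

\begin{theorem}\label{stable}
Under the same assumptions, the restriction maps
$\Pic U'_L\to\Pic U^{\prime s}_L$ and $\Pic U'\to\Pic U^{\prime s}$ are
isomorphisms, unless $g_Y=n=2$ and $d$ is even. In that case
$\Pic U^{\prime s}_L$ and $\Pic U^{\prime s}/{\det}^*\Pic J$ are finite
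cyclic groups.
\end{theorem}

These two statements give Theorems~1 and~3A of \cite{B04}, with two
necessary corrections to the wording there. First, the exception in
Theorem~\ref{stable} is not made in \cite{B04}. It is recorded in
\cite{ABS}, \S2.4, where $\Pic U^{\prime s}_L$ is given as $\Z/4\Z$.
Secondly, the statements in \cite{B04} admit $g_Y\le1$ when $n=2$. In that
range $\Pic U^{\prime s}_L$ is trivial, while local factoriality still holds
(Remark~\ref{low}). We do not consider the results of \cite{B04} on boundary
strata and dualising sheaves.

The idea is as follows. A line bundle on the moduli stack with fixed
determinant has two integer invariants: the weight with which scalar
automorphisms act, and the degree on a projective line constructed in \S2.
These invariants are independent. In \S3 we see that the Picard group of the
stack can be generated by two elements, so the two invariants determine the
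line bundle. The theta bundle has weight $0$ and degree $1$, and therefore
generates the line bundles of weight $0$. This gives the Picard group, its
generator and local factoriality together.

The constructions we use come from the theory for smooth curves. The space
of extensions of a line bundle by a trivial bundle and the degeneracy locus
in Proposition~\ref{two} are those of \cite{DN}, \S7, and are also used in
\cite{B99,B04}. Families like those of \S2 go back to Narasimhan and Ramanan
\cite{NR} and Ramanan \cite{R}; compare the rational curves of split type in
\cite{Sun} and \cite{Liu}, \S2. For the use of the stack and of weights, the
closest work is Hoffmann's proof for smooth curves \cite{H12}. It takes the
Picard group of the stack as known from the theory of loop groups, and it
uses a codimension estimate for unstable bundles. Our contribution is to
combine the bound on the number of generators with a line lying entirely in
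$U'_L$. This replaces those inputs, as well as the study of the boundary in
\cite{B04} and the index computation by which the generator is found in
\cite{DN}.

\begin{notation}
We work over $\C$ and fix a non-singular point $y_0\in Y$. A torsion-free
sheaf $N$ on $Y$ has rank $r(N)$ and degree $d(N)=\chi(N)+r(N)(g_Y-1)$.
Write $d/n=d_0/n_0$ in lowest terms with $n_0>0$, and put
\[
\chi_0=d_0+n_0(1-g_Y),\qquad
h(N)=n_0d(N)-d_0r(N)=n_0\chi(N)-\chi_0r(N).
\]
Let $U$ be the moduli space of semistable torsion-free sheaves with rank $n$
and degree $d$. As in \cite{B04}, \S1, the open subset $U'\subset U$
consists of the classes $[E]$ for which the Jordan--H\"older graded sheaf
$\gr E$ is locally free. For $L\in J$, $U'_L$ is the fibre of
$\det\colon U'\to J$ over $L$. A superscript $s$ denotes the stable locus.
The group $J^0$ of line bundles of degree $0$ is divisible, so tensoring by
its elements permutes the fibres of $\det$ transitively.

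To treat both spaces at once, let $B$ be either $J$ or a point $\{L\}$, and
let $U'_B$ be $U'$ or $U'_L$ accordingly. Let $\cM_B$ be the stack of
semistable sheaves whose class lies in $U'_B$, with its natural map
$\pi\colon\cM_B\to U'_B$. All these sheaves are vector bundles. No
isomorphism $\det E\approx L$ is chosen, so all non-zero scalars are
automorphisms in $\cM_L$.

For a vector bundle $\cF$ of any rank on $S\times Y$, with projection $p$ to
$S$, put
\begin{equation}\label{theta}
\theta(\cF)=(\det Rp_*\cF)^{-n_0}\otimes(\det\cF|_{S\times y_0})^{\chi_0}.
\end{equation}
Here $\det Rp_*$ has fibres $\det H^0\otimes(\det H^1)^{-1}$. The
construction commutes with base change and is multiplicative in exact
sequences. The universal bundle gives a line bundle $\theta$ on $\cM_B$. For
vector bundles $V$ on $S$ and $A$ on $Y$, the definition gives an
isomorphism, compatible with automorphisms of $V$,
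\begin{equation}\label{box}
\theta(V\boxtimes A)\approx(\det V)^{-h(A)}.
\end{equation}
\end{notation}

\begin{facts}
We use the construction of the moduli space and two general results.
\begin{enumerate}
\item[(A)] (\cite{N}, Chapter~5; \cite{Se}.) One has $\cM_B=[R_B/G]$, where
$R_B$ is a non-singular locally closed subscheme of a Quot scheme and $G$ is
a general linear group. Thus a line bundle on $\cM_B$ is a $G$-linearised
line bundle on $R_B$. The space $U'_B$ is the good quotient of $R_B$; in
particular it is normal and $\pi_*\cO=\cO$. The closed orbits are those of
direct sums of stable bundles. For $d\gg0$, every semistable $E$ is globally
generated and has $H^1(E)=0$.

\item[(B)] (Kempf's lemma; \cite{DN}, Th\'eor\`eme~2.3.) A $G$-linearised
line bundle descends to a good quotient if, at each point with closed orbit,
the stabiliser acts trivially on the fibre.

\item[(C)] (See \cite{EG}, \S2.) Let $\mathcal X=[X/G]$ with $X$
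non-singular and irreducible. Pull-back to a vector bundle over $\mathcal X$
is an isomorphism on Picard groups. Restriction to a non-empty open substack
is surjective on Picard groups, with kernel generated by the codimension one
components of the complement.
\end{enumerate}
\end{facts}

\section{A line of extensions}

In this section we construct a map $\PP^1\to\cM_L$ on which $\theta$ has
degree $1$. The two lemmas concern an arbitrary coprime pair $(n_0,d_0)$
with $n_0>0$, and the function $h$ attached to it.

\begin{lemma}\label{ext}
Let $E_1,E_2$ be stable vector bundles of ranks $n_1,n_2$, with $h(E_1)=-1$
and $h(E_2)=1$.
\begin{enumerate}
\item[\rm(1)] In every non-split extension $0\to E_1\to E\to E_2\to0$, the
bundle $E$ is semistable.
\item[\rm(2)] $\dim\Ext^1(E_2,E_1)\ge(n_1+n_2)/n_0+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a subsheaf $N\subset E$, let $N_1=N\cap E_1$ and let $N_2$ be the
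image of $N$ in $E_2$. The function $h$ is additive and integer valued, and
$h/r$ increases with the slope. By stability, $h(N_1)\le-1$ unless $N_1=0$,
and $h(N_2)\le0$ unless $N_2=E_2$. The two exceptions cannot occur together,
since $N$ would then split the extension. Hence
$h(N)=h(N_1)+h(N_2)\le0=h(E)$.

(2) The bundle $E_2^*\otimes E_1$ has degree $-(n_1+n_2)/n_0$. By
Riemann--Roch, its $H^1$ has dimension at least
$(n_1+n_2)/n_0+n_1n_2(g_Y-1)$.
\end{proof}

\begin{lemma}\label{pencil}
There exist
\begin{enumerate}
\item[\rm(1)] a stable vector bundle $A$ of rank $n_0$ and degree $d_0$,
\item[\rm(2)] bundles $E_1,E_2$ as in Lemma~{\rm\ref{ext}}, with
$n_1+n_2=\max(n_0,2)$, and a two-dimensional subspace
$W\subset\Ext^1(E_2,E_1)$ such that $\gr E$ is locally free for every
extension $E$ with class in $W-\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n_0$.

\smallskip\noindent
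{\it Case} (a): $n_0=1$. Let $A,E_1,E_2$ be line bundles of degrees $d_0$,
$d_0-1$, $d_0+1$. Suppose that $E$ is a non-split extension for which
$\gr E$ is not locally free. Then $\gr E=N\oplus E/N$, with both summands
torsion-free of rank $1$ and degree $d_0$. Since $d(N)>d(E_1)$, the map
$N\to E_2$ is non-zero. It therefore identifies $N$ with $I_yE_2$, where
$I_y$ is the ideal sheaf of some point $y$. Away from $y$ we have
$N\approx E_2$ and $E/N\approx E_1$, so $y$ must be a node. The class of $E$
is killed by the second map in the exact sequence
\[
\Ext^1(\C_y,E_1)\to\Ext^1(E_2,E_1)\to\Ext^1(I_yE_2,E_1).
\]
The first term is one-dimensional, because a node is Gorenstein. Thus each
node excludes at most one point of the projective space of non-split
extensions. This projective space has dimension at least $2$ by
Lemma~\ref{ext}(2), so it contains a line missing the excluded points. This
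line gives $W$.

\smallskip\noindent
{\it Case} (b): $n_0\ge2$. Choose integers $n_1,d_1$ with $0<n_1<n_0$ and
$n_0d_1-d_0n_1=-1$. Put $n_2=n_0-n_1$ and $d_2=d_0-d_1$, so that
$n_0d_2-d_0n_2=1$. Both pairs $(n_i,d_i)$ are coprime. By induction there
are stable vector bundles $E_i$ of rank $n_i$ and degree $d_i$. A non-split
extension of $E_2$ by $E_1$ is semistable of coprime rank $n_0$ and degree
$d_0$, hence stable. By Lemma~\ref{ext}(2), $\dim\Ext^1(E_2,E_1)\ge2$. Take
for $W$ any two-dimensional subspace and for $A$ any non-split extension.
\end{proof}

\begin{proposition}\label{line}
For every $L\in J$ there is a morphism $\phi\colon\PP^1\to\cM_L$ with
$\deg\phi^*\theta=1$.
\end{proposition}

\begin{proof}
Take $A,E_1,E_2,W$ from Lemma~\ref{pencil}, and let $\PP^1$ be the space of
lines in $W$. The identity of $W$, viewed in
$H^0(\cO_{\PP^1}(1))\otimes\Ext^1(E_2,E_1)$, defines an extension
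\[
0\to\cO_{\PP^1}(1)\boxtimes E_1\to\cE\to\cO_{\PP^1}\boxtimes E_2\to0
\]
on $\PP^1\times Y$. Since $n\ge2$, we have $n=\max(n_0,2)+an_0$ for an
integer $a\ge0$. The members of the family
$\cF=\cE\oplus(\cO_{\PP^1}\boxtimes A^{\oplus a})$ are semistable of rank
$n$ and degree $d$, with locally free graded sheaves. They all have the same
determinant. After tensoring $A,E_1,E_2$ by a suitable element of $J^0$, this
determinant is $L$. By multiplicativity and \eqref{box},
$\deg\theta(\cF)=-h(E_1)=1$.
\end{proof}

\section{Picard groups and local factoriality of $U'_L$ and $U'$}

This section contains the proof of Theorem~\ref{main}. Tensoring by
$\cO_Y(y_0)$ identifies the moduli stacks in degrees $d$ and $d+n$ and
preserves $\theta$. We therefore take $d$ positive and large enough for (A).

Let $\cP$ be a Poincar\'e bundle on $B\times Y$. Let $\PP_B\to B$ be the
projective bundle of lines in the vector bundle
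$V=(R^1p_*\cP^*)^{\oplus(n-1)}$. It parametrises the non-split extensions
\begin{equation}\label{serre}
0\to\cO_Y^{\,n-1}\stackrel{s}{\longrightarrow}E\to Q\to0,\qquad Q\in B.
\end{equation}
Let $\PP'_B\subset\PP_B$ be the open subset where $E$ belongs to $\cM_B$.
The universal extension gives a morphism $f\colon\PP'_B\to\cM_B$ over $B$.

\begin{proposition}\label{two}
The morphism $f$ is surjective, $\cM_B$ is irreducible, and there is an
exact sequence
\begin{equation}\label{seq}
\Z\to\Pic\cM_B\stackrel{f^*}{\longrightarrow}\Pic\PP'_B\to0.
\end{equation}
In particular, $\Gamma_B=\Pic\cM_B/{\det}^*\Pic B$ can be generated by two
elements.
\end{proposition}

\begin{proof}
Since $H^1(E)=0$, the spaces $\cT_E=\Hom(\cO_Y^{\,n-1},E)$ are the fibres of
a vector bundle $\cT$ over $\cM_B$. Let $\cZ\subset\cT$ be the closed locus
of pairs $(E,s)$ such that $s(y)\colon\C^{n-1}\to E|_y$ fails to be
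injective for some $y\in Y$.

We first identify $\cT-\cZ$ with $\PP'_B$. For a family $(\cE,s)$ in
$\cT-\cZ$ over a scheme $S$, the cokernel of $s$ is the line bundle
$\det\cE$. It has the form $(b\times1)^*\cP\otimes p^*K$, for a morphism
$b\colon S\to B$ and a line bundle $K$ on $S$. As $H^0(Q^*)=0$ for $Q\in B$,
the extension class is a homomorphism $K\to b^*V$, and it determines
$(\cE,s)$ up to unique isomorphism. This homomorphism vanishes nowhere,
because a splitting of \eqref{serre} would destabilise $E$. So it is an
$S$-point of $\PP'_B$. The universal extension gives the inverse
construction. Under this identification $f$ is the projection to $\cM_B$.

Now let $\cI\subset\cT\times Y\times\PP^{n-2}$ consist of the $(E,s,y,[v])$
with $s(y)v=0$. Its image in $\cT$ is $\cZ$. Since $E$ is globally
generated, the equation $s(y)v=0$ imposes $n$ independent linear conditions
on $s$, whether or not $y$ is a node. Hence $\cI$ is a vector bundle over
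$\cM_B\times Y\times\PP^{n-2}$, and its fibre over a point $E$ of $\cM_B$
has dimension
\[
(\dim\cT_E-n)+1+(n-2)<\dim\cT_E.
\]
Thus $\cZ$ contains no fibre $\cT_E$, and $f$ is surjective. The stack
$\cM_B$ is non-empty by Proposition~\ref{line}, and $\PP_B$ is irreducible.
So $\cM_B$ is irreducible. As $Y$ is irreducible, so are $\cI$ and its image
$\cZ$.

By (C), $\Pic\cM_B=\Pic\cT$, and restriction to $\cT-\cZ$ is surjective with
cyclic kernel. This is \eqref{seq}. The last assertion follows because
$\Pic\PP'_B$ is a quotient of $\Pic\PP_B=\Pic B\oplus\Z$.
\end{proof}

Let $\Lambda$ be a line bundle on $\cM_B$. The scalar automorphism
$t\in\C^*$ of $E$ acts on the fibre of $\Lambda$ at $E$ by $t^w$ for some
integer $w$. Since $\cM_B$ is connected, $w=w(\Lambda)$ does not depend on
$E$. It is called the {\it weight} of $\Lambda$. Line bundles pulled back
from a scheme have weight $0$.

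\begin{proposition}\label{weight}
The group $\Gamma_B$ is free of rank $2$. Every line bundle of weight $0$ on
$\cM_B$ is isomorphic to ${\det}^*M\otimes\theta^k$ for some $M\in\Pic B$
and a unique $k\in\Z$.
\end{proposition}

\begin{proof}
Choose $L\in B$ and $\phi$ as in Proposition~\ref{line}. Since
$\det\circ\,\phi$ is constant, we have a homomorphism
\[
\Gamma_B\to\Z^2,\qquad\Lambda\mapsto(w(\Lambda),\deg\phi^*\Lambda).
\]
By \eqref{box} and Proposition~\ref{line}, it sends $\theta$ to $(0,1)$. The
line bundle with fibres $\det(E|_{y_0})$ has weight $n\ne0$. So the image
has rank $2$. By Proposition~\ref{two} there is a surjection
$\Z^2\to\Gamma_B$. The composite $\Z^2\to\Gamma_B\to\Z^2$ has rank $2$ and is
therefore injective. It follows that $\Gamma_B\approx\Z^2$ and that
$\Gamma_B\to\Z^2$ is injective. Hence a line bundle $\Lambda$ of weight $0$
equals $\theta^k$ in $\Gamma_B$ exactly when $k=\deg\phi^*\Lambda$.
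\end{proof}

It remains to see that $M$ is unique. This step follows the proof of
\cite{B04}, Theorem~3A(a).

\begin{corollary}\label{inj}
The complement of $\PP'_B$ in $\PP_B$ has codimension at least $2$, and
${\det}^*\colon\Pic B\to\Pic\cM_B$ is injective.
\end{corollary}

\begin{proof}
For each $L$, the group $\Pic\cM_L$ has rank $2$, so $\Pic\PP'_L$ is
infinite by \eqref{seq}. Hence the complement of $\PP'_L$ in the projective
space $\PP_L$ contains no hypersurface. This proves the first assertion,
fibre by fibre. Therefore $\Pic\PP'_B=\Pic B\oplus\Z$, and
$f^*\circ{\det}^*$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A closed orbit in $R_B$ corresponds to a bundle $\bigoplus_iV_i\otimes A_i$,
where the $V_i$ are vector spaces and the $A_i$ are pairwise non-isomorphic
stable vector bundles with $h(A_i)=0$. By \eqref{box}, the stabiliser
$\prod_iGL(V_i)$ acts trivially on the fibre of $\theta$. By (B),
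$\theta=\pi^*\Theta$ for a line bundle $\Theta$ on $U'_B$.

The map $\pi^*\colon\Pic U'_B\to\Pic\cM_B$ is injective because
$\pi_*\cO=\cO$. Its image consists of line bundles of weight $0$, and
contains $\theta$ and ${\det}^*\Pic B$. By Proposition~\ref{weight}, the
image is the whole subgroup of weight $0$. Together with
Corollary~\ref{inj}, this gives
\[
\Pic U'_B={\det}^*\Pic B\oplus\Z\Theta\approx\Pic B\oplus\Z,
\]
which proves (1) and (2).

Let $\Omega\subset U'_B$ be a non-empty open subset and $M$ a line bundle on
$\Omega$. By (C), $\pi^*M$ extends from $\pi^{-1}\Omega$ to $\cM_B$. The
extension has weight $0$, so it is $\pi^*M'$ for some $M'\in\Pic U'_B$.
Applying $\pi_*$ over $\Omega$ gives $M'|_\Omega\approx M$. Thus
\begin{equation}\label{onto}
\Pic U'_B\to\Pic\Omega\quad\mbox{is surjective.}
\end{equation}
Take for $\Omega$ the non-singular locus. Since $U'_B$ is normal,
$\Pic\Omega$ is its divisor class group. So every Weil divisor on $U'_B$ is
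Cartier, which proves (3).
\end{proof}

\section{Picard groups of $U^{\prime s}_L$ and $U^{\prime s}$}

The Jordan--H\"older factors of a bundle in $\cM_B$ are locally free by
definition. For this reason the usual dimension count for smooth curves
(see, for example, the appendix of \cite{H05}) applies on $Y$.

\begin{lemma}\label{codim}
The non-stable locus in $\cM_B$ has codimension at least $(n-1)(g_Y-1)$.
\end{lemma}

\begin{proof}
Tensoring by $J^0$ preserves stability and permutes the fibres of $\det$
transitively, so it suffices to take $B=J$. A non-stable $E$ in $\cM_J$ fits
into an exact sequence $0\to F_1\to E\to F_2\to0$ of vector bundles of equal
slope. Let $r_1,r_2>0$ be the ranks of $F_1,F_2$. The stack of vector
bundles $F$ of rank $r$ on $Y$ is smooth of dimension
$-\chi(F^*\otimes F)=r^2(g_Y-1)$. For fixed $F_1,F_2$, the stack of
extensions is $[H^1(F_2^*\otimes F_1)/H^0(F_2^*\otimes F_1)]$, of dimension
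$r_1r_2(g_Y-1)$. So these exact sequences form a stack of dimension
\[
(r_1^2+r_2^2+r_1r_2)(g_Y-1)=\dim\cM_J-r_1r_2(g_Y-1).
\]
The map sending a sequence to its middle term is representable, so its image
has at most this dimension. Finally, $r_1r_2\ge n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
By Lemma~\ref{codim}, $U^{\prime s}_B$ is non-empty. By \eqref{onto}, the
restriction $\Pic U'_B\to\Pic U^{\prime s}_B$ is surjective. Outside the
exceptional case, the non-stable locus in $\cM_B$ is empty or has
codimension at least $2$. Then $\Pic U'_B$ injects into
$\Pic\cM_B=\Pic\cM_B^s$, so the restriction is also injective.

Now let $g_Y=n=2$ and let $d$ be even. Then $\dim U'=5$. The non-stable
points are the classes of sums of two line bundles of degree $d/2$. They
form an irreducible subvariety $\Sigma$ of dimension $4$. By
Theorem~\ref{main}, $\Sigma$ is a Cartier divisor and
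$\cO(\Sigma)\approx{\det}^*M\otimes\Theta^k$ for some $M$ and $k$. Its
canonical section vanishes at some, but not all, points of $U'_L$. Regular
functions on $\PP'_L$ are constant by Corollary~\ref{inj}. Since $\PP'_L$
maps onto $U'_L$, the same holds on $U'_L$. Hence $k\ne0$. As $\cO(\Sigma)$
is trivial on $U^{\prime s}$, both groups in the statement are quotients of
$\Z/k\Z$.
\end{proof}

\begin{remark}\label{low}
Suppose that $n=2$ and $g_Y\le1$. If $U^{\prime s}_L$ is non-empty, it has
dimension $3(g_Y-1)$. So it is finite or empty, and its Picard group is not
$\Z$ (compare \cite{B04}, Remark~2.7(1)). The non-stable points of $U'_L$
are the classes of $\xi\oplus(\xi^*\otimes L)$, with $\xi$ a line bundle of
degree $d/2$. Thus $U'_L$ has dimension at most $1$, and being normal it is
non-singular. The tensor product map $U'_L\times J^0\to U'$ is a base change
of the \'etale covering $J^0\to J$, $\xi\mapsto L\otimes\xi^2$, so $U'$ is
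non-singular too. Hence both spaces are locally factorial in these cases as
well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABS} Arusha C, Bhosle U N and Singh S K, Projective Poincar\'e and
Picard bundles for moduli spaces of vector bundles over nodal curves,
arXiv:2007.02535

\bibitem{B99} Bhosle U N, Picard groups of the moduli spaces of vector
bundles, {\it Math. Ann.} {\bf 314} (1999) 245--263

\bibitem{B04} Bhosle U N, Picard groups of the moduli spaces of semistable
sheaves I, {\it Proc. Indian Acad. Sci. (Math. Sci.)} {\bf 114} (2004)
107--122; arXiv:math/0406565

\bibitem{DN} Drezet J-M and Narasimhan M S, Groupe de Picard des
vari\'et\'es de modules de fibr\'es semi-stables sur les courbes
alg\'ebriques, {\it Invent. Math.} {\bf 97} (1989) 53--94

\bibitem{EG} Edidin D and Graham W, Equivariant intersection theory,
{\it Invent. Math.} {\bf 131} (1998) 595--634

\bibitem{H05} Hoffmann N, Moduli stacks of vector bundles on curves and the
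King--Schofield rationality proof, arXiv:math/0511660

\bibitem{H12} Hoffmann N, The Picard group of a coarse moduli space of
vector bundles in positive characteristic, arXiv:1204.4418

\bibitem{Liu} Liu M, Remarks on minimal rational curves on moduli spaces of
stable bundles, arXiv:1505.00629

\bibitem{NR} Narasimhan M S and Ramanan S, Moduli of vector bundles on a
compact Riemann surface, {\it Ann. of Math.} {\bf 89} (1969) 14--51

\bibitem{N} Newstead P E, {\it Introduction to moduli problems and orbit
spaces}, TIFR Lectures on Mathematics and Physics {\bf 51} (1978)

\bibitem{R} Ramanan S, The moduli spaces of vector bundles over an algebraic
curve, {\it Math. Ann.} {\bf 200} (1973) 69--84

\bibitem{Se} Seshadri C S, Fibr\'es vectoriels sur les courbes
alg\'ebriques, {\it Ast\'erisque} {\bf 96} (1982)

\bibitem{Sun} Sun X, Minimal rational curves on moduli spaces of stable
bundles, {\it Math. Ann.} {\bf 331} (2005) 925--937

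\end{thebibliography}

\end{document}
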